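\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ot}{\otimes^{L}}
\newcommand{\fr}[1]{\Q\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Absolutely acyclic commutative algebras, Hochschild homology of nil ideals, and a theorem of Belyi type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a nil ideal in an arbitrary commutative $\Q$-algebra $B$. We construct a functorial pure extension $B\subset A$ and a surjection $A\to B/I$ with nil kernel which induces an equivalence of cotangent complexes and an isomorphism on Hochschild homology in all positive degrees. It follows that the subrings of $\Q$-algebras with zero cotangent complex are exactly the algebras integral over $\Q$. Over the complex numbers there is an arithmetic obstruction, and it is the only one: a finite-dimensional algebra is a pure subalgebra of an algebra with zero cotangent complex if and only if it is defined over $\Qb$. As an application we compute the relative additive and algebraic $K$-groups of $A\to B/I$ in all degrees.
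\end{abstract}

\section*{Introduction}

A plus-construction is determined by its acyclic objects. Berrick and Casacuberta \cite{BC} obtained Quillen's construction for spaces by nullifying one acyclic space. Chataur, Rodr\'{\i}guez and Scherer \cite{CRS} did the same for algebras over an operad, using a universal algebra without Quillen homology. By work of Livernet \cite{Li}, this functor turns $gl(R)$ rationally into the cyclic or Hochschild homology of $R$. It is then natural to ask how large the class of acyclic objects is. For groups the answer is due to Baumslag, Dyer and Heller \cite{BDH}: every group embeds in an acyclic one.

Acyclicity refers here to trivial coefficients. One cannot ask for more in the case of groups or Lie algebras, since a non-trivial one always has a non-zero derivation into some module. Commutative algebras behave differently. Call a commutative $k$-algebra $A$ \emph{absolutely acyclic} if its Quillen homology vanishes for all coefficients, that is, if the cotangent complex $L_{A/k}$ is acyclic. Over a field of characteristic zero this amounts to the vanishing of Hochschild homology in positive degrees.

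Filtered colimits of \'etale algebras are absolutely acyclic, and Bhatt \cite{Bh} asked whether there are other examples in characteristic zero. Mondal and Mukhopadhyay \cite{MM} proved that there are no other reduced ones. The closest result in the opposite direction is due to Gabber and is recorded in \cite{MS}. Over any field $k$ of characteristic zero, it embeds each finite-dimensional local algebra with residue field $k$ in an algebra without K\"ahler differentials. This concerns only $H_0$ of the cotangent complex.

We solve the embedding problem in all degrees. Our main theorem has no hypothesis of dimension or finiteness. Recall that $B\to A$ is \emph{pure} if it remains injective after tensoring with any $B$-module.

\medskip

\noindent{\bf Theorem \ref{main}}.
{\it Let $I$ be a nil ideal in a commutative $\Q$-algebra $B$. There are a pure extension $B\to A$ and a nil ideal $\fa\supset I$ of $A$, functorial in $(B,I)$, such that $A/\fa=B/I$ and:
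\begin{itemize}
\item[(i)] $\fa=\fa^2$ and $B/I\ot_A B/I\simeq B/I$;
\item[(ii)] $L_{A/\Q}\to L_{(B/I)/\Q}$ is a quasi-isomorphism;
\item[(iii)] $HH_n(A)\to HH_n(B/I)$ is an isomorphism for all $n\geq1$.
\end{itemize}}

By (i), the map $A\to B/I$ is a plus-construction along the perfect ideal $\fa$: it kills $\fa$ and preserves Quillen homology with coefficients in $B/I$-modules. (See \cite{HS} for quotients of this kind.) Statement (ii) is much stronger. It says that the whole cotangent complex of $A$, before any change of coefficients, ignores $\fa$.

Thus a $\Q$-algebra embeds in an absolutely acyclic one if and only if it is integral over $\Q$ (Corollary~\ref{integral}). The special case of the dual numbers answers Bhatt's question, but the content of the theorem is that \emph{every} singularity occurs. This depends on the ground field, in contrast with Gabber's result. The precise statement resembles Belyi's characterization of the curves defined over number fields \cite{Be}.

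\medskip

\noindent{\bf Theorem \ref{belyi}}.
{\it Let $k$ be an algebraically closed field of characteristic zero and $B$ a finite-dimensional commutative $k$-algebra. The following are equivalent.
\begin{itemize}
\item[(1)] $B$ is defined over $\Qb$.
\item[(2)] $B$ is a pure subalgebra of an absolutely acyclic $k$-algebra.
\item[(3)] $B$ is a pure subalgebra of a formally smooth $k$-algebra.
\end{itemize}
If $B$ is Gorenstein, the word ``pure'' can be omitted.}

\medskip

For instance, when $\lambda^3\neq1$, the $8$-dimensional algebra
$$
{\mathbb C}[x,y,z]/(x^2-\lambda yz,\ y^2-\lambda zx,\ z^2-\lambda xy)
$$
embeds in an absolutely acyclic $\mathbb C$-algebra exactly when $\lambda$ is algebraic.

Theorem~\ref{belyi} shows that no construction which is linear over an arbitrary ground field can prove Theorem~\ref{main}. Ours passes through the multiplicative monoid of $A$, in three steps. First, a pigeonhole argument kills the homology of finite nil monoids. Second, every cycle in the cyclic bar construction of an arbitrary monoid is labelled by a cycle of a finite monoid whose algebra is self-injective. This allows us to transport the first step into any ring without losing purity. Third, we show that up to modules killed by $\fa$, the Hochschild homology of $A$ depends only on its multiplication, and not on its addition.

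Several ideas come from elsewhere. The use of self-injectivity and of sums of square-zero elements is taken from the proof of Gabber's theorem in \cite{MS}. The first step is inspired by the mitoses of \cite{BDH}, by Greechie's lattices without states \cite{Gr}, and by the local consistency of the false pigeonhole principle, familiar in proof complexity \cite{Aj}. The third step is an approximate form of Pirashvili's vanishing lemma \cite{Pi}. Condition (S2) below is a relative of the factorization property of Suslin and Wodzicki \cite{SW}.

Section~1 collects the background, and Section~2 constructs $A$. The three steps occupy Sections~3, 4 and~5. Section~6 describes the subalgebras of absolutely acyclic algebras. In the last section we return to $gl(A)^+$ and to $K$-theory.

\section{Quillen homology and Hochschild homology}

From now on rings are commutative unital $\Q$-algebras and monoids are commutative. Homology of spaces has rational coefficients, and unadorned tensor products are over $\Q$.

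\head{Quillen homology.} We write $L_B=L_{B/\Q}$. The Quillen homology of $B$ with coefficients in a module $W$ is $H_*(L_B\ot_B W)$. For augmented $B$ and $W=\Q$ this is the homology $H^Q_*$ of the augmentation ideal used in \cite{CRS}. We use the transitivity triangle, Tor-independent base change and compatibility with filtered colimits. We also use that $L_{A/k}\simeq0$ makes $A$ formally \'etale over $k$. See \cite{Q2,Il}.

\head{Hochschild homology.} Let $HH(B)=B\ot_{B\otimes B}B$. There is a natural $B$-linear decomposition (\cite[\S8]{Q2}, \cite[\S3.5, \S4.5]{Lo})
\begin{equation}\label{hodge}
HH_n(B)\cong\bigoplus_p H_{n-p}(\Lambda^pL_B),
\end{equation}
with derived exterior powers. In particular $H_{n-1}(L_B)$ is a summand of $HH_n(B)$, and $L_B\simeq0$ if and only if $HH_n(B)=0$ for all $n\geq1$. For a ring map $R\to A$, associativity of tensor products gives
\begin{equation}\label{change}
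A\ot_R HH(R)\simeq A\ot_{A\otimes A}(A\ot_RA).
\end{equation}
The natural map from this complex to $HH(A)$ is induced by the multiplication $A\ot_RA\to A$.

\head{Monoids.} For a pointed set $Y$ put $\fr{Y}=\Q[Y]/\Q[*]$. A monoid $M$ with a zero is pointed by that element. Then $\fr M$ is a ring and $\Q[M]\cong\fr M\times\Q$.

The cyclic bar construction $Z(M)$ is the simplicial monoid whose $n$-simplices are the tuples $(m_0,\dots,m_n)\in M^{n+1}$. Picture $m_j$ on the edge from $j-1$ to $j$ of a polygon with vertices $0,\dots,n$, indices being taken modulo $n+1$. The face $d_j$ deletes the vertex $j$ and multiplies the two adjacent labels. Degeneracies insert $1$. The space $Z(M)$ is the disjoint union of the subspaces $Z_m(M)$ where $m_0\cdots m_n=m$. By definition $H_*Z(M)=HH_*(\Q[M])$, and $[m]\in\Q[M]$ acts as multiplication by the vertex $m$. If $M$ has a zero, then $H_nZ(M)=HH_n(\fr M)$ for $n\geq1$.

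\head{Pure maps.} A ring map which splits as a map of modules is pure. Pure maps are stable under composition, base change and filtered colimits.

We call an algebra $C$ \emph{small} if it is finite-dimensional and local with residue field $\Q$, and denote its maximal ideal by $\fm_C$. It is \emph{Frobenius} if some linear form $t$ makes the pairing $t(xy)$ non-degenerate. In that case $C$ is an injective $C$-module, so every injective ring map $C\to E$ splits as a map of $C$-modules.

\section{Thickenings and saturation}

A \emph{nil pair} $(B,I)$ is a ring with an ideal all of whose elements are nilpotent. A map of nil pairs $(B,I)\to(B',I')$ is a \emph{thickening} if $B\to B'$ is pure and $B/I\to B'/I'$ is an isomorphism. Thickenings are stable under composition and filtered colimits. The tensor product over $B$ of any family of thickenings of $(B,I)$, with the ideal generated by the given ideals, is again a thickening. We need two kinds.

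\begin{lemma}\label{two}
Let $(B,I)$ be a nil pair.
\begin{itemize}
\item[(a)] Let $C\subset E$ be small algebras with $C$ Frobenius. For every map $(C,\fm_C)\to(B,I)$, the ring $B\otimes_CE$, with the ideal generated by $I$ and $\fm_E$, is a thickening.
\item[(b)] Let $J\subset I$ be an ideal with $J^r=0$, $r\geq1$. There are a thickening $(B',I')$, an element $s\in I'$ and a $B$-linear map $\theta:J\to I'$ with $s\,\theta(x)=x$ for all $x\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the map is a base change of the split map $C\to E$. The new ideal is generated by nilpotent elements, and its quotient is $B/I\otimes_C\Q=B/I$.

For (b), let $S=B[s,Js^{-1}]\subset B[s,s^{-1}]$ be the extended Rees algebra, graded by the powers of $s$, and put $B'=S/s^rS$. The degree zero part of $s^rS$ is $J^r=0$. Hence $B$ is the degree zero part of $B'$, and is a direct summand. The ideal $I'$ generated by $I$, $s$ and $Js^{-1}$ is nil, with quotient $B/I$. Put $\theta(x)=xs^{-1}$.
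\end{proof}

\head{Saturated pairs.} We call a nil pair $(A,\fa)$ \emph{saturated} if it satisfies two conditions.
\begin{itemize}
\item[(S1)] If $C\subset E$ are small and $C$ is Frobenius, every map $(C,\fm_C)\to(A,\fa)$ extends to a map $(E,\fm_E)\to(A,\fa)$.
\item[(S2)] Every $A$-linear map $\phi:F\to\fa$ from a finitely presented module has the form $s\psi$, with $s\in\fa$ and $\psi:F\to\fa$ linear.
\end{itemize}

\begin{proposition}\label{saturate}
Every nil pair has a functorial saturated thickening.
\end{proposition}

\begin{proof}
Let $\Phi(B,I)$ be the tensor product over $B$ of the thickenings of Lemma~\ref{two}. In (a) we let $C\subset E$ run through a set of representatives, and use all maps $(C,\fm_C)\to(B,I)$. In (b) we use all tuples $(x_1,\dots,x_m;r)$ with $x_j\in I$ such that $J=(x_1,\dots,x_m)$ satisfies $J^r=0$. A map of pairs sends indices to indices, so $\Phi$ is a functor. Let $(A,\fa)$ be the colimit of the iterates $\Phi^i(B,I)$.

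A map from a small algebra to $A$ factors through some stage, and extends at the next one. This proves (S1). A map $\phi$ as in (S2) is given by finitely many elements $x_j\in\fa$ satisfying finitely many linear relations. These data exist at some stage, where the $x_j$ generate a nilpotent ideal. At the next stage the elements $\theta(x_j)$ satisfy the same relations, and they define $\psi$.
\end{proof}

\begin{lemma}\label{basic}
Let $(A,\fa)$ be saturated.
\begin{itemize}
\item[(i)] Every element of $\fa$ is a sum of elements of $\fa$ of square zero.
\item[(ii)] If $\epsilon\in\fa$ and $\epsilon^2=0$, there are $u,v,u',v'\in\fa$ with $uv=u'v'=\epsilon$ and $uv'=u'v=0$.
\item[(iii)] We have $\fa=\fa^2$. If $Y$ is a complex of $A$-modules in non-negative degrees whose homology is killed by $\fa$, then $\fa\ot_AY\simeq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply (S1) to
$$
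\Q[x]/(x^{r+1})\longrightarrow\Q[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^2,\dots,\epsilon_r^2),\qquad x\mapsto\epsilon_1+\dots+\epsilon_r .
$$
This map is injective because $x^r$ goes to $r!\,\epsilon_1\cdots\epsilon_r$.

For (ii), apply (S1) to the inclusion of $\Q[t]/(t^2)$ in the algebra with basis $1,u,v,u',v',t$ in which $uv=u'v'=t$ and all other products of basis elements different from $1$ vanish.

For (iii), let $W$ be a module killed by $\fa$. The module $\fa$ is a filtered colimit of finitely presented modules $\phi:F\to\fa$. Each $\phi=s\psi$ induces zero on $\Tor^A_*(-,W)$, because $s$ kills $W$. Hence $\Tor^A_*(\fa,W)=0$. Taking $W=A/\fa$ gives $\fa=\fa^2$. The claim for $Y$ follows from the spectral sequence starting with $\Tor^A_p(\fa,H_qY)$.
\end{proof}

\section{Killing the homology of a finite monoid}

A monoid with a zero $0\neq1$ is \emph{nil} if all its elements other than $1$ are nilpotent. If $N$ is finite and nil, then $\fr N$ is small. Fix such an $N$, and an integer $r\geq1$ such that any product of more than $r$ elements different from $1$ is zero. Put $q=12r$.

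\head{Matrices and matchings.} Consider the monoid of matrices with $q+1$ rows, $q$ columns and entries in $N$, multiplied entry by entry. A \emph{line} is a row or a column. A \emph{matching} is a set of positions no two of which lie on the same line. For a matrix $w$ and a matching $\sigma$ put
$$
w(\sigma)=\prod_{(i,j)\in\sigma}w_{ij}\in N .
$$
We call $w$ \emph{null} if $w(\sigma)=0$ for some $\sigma$. A set $S$ of lines \emph{covers} $w$ if all entries of $w$ off these lines equal $1$. A matching \emph{fills} $S$ if it has a position on every line of $S$. We shall use two observations.

\begin{itemize}
\item[(a)] A matrix which is not null is covered by at most $2r$ lines. Indeed, a maximal matching among the positions where $w_{ij}\neq1$ has at most $r$ elements, and the lines through it cover $w$.
\item[(b)] If $|S|\leq6r$, every matching with at most $6r$ positions extends to one which fills $S$. Indeed, a matching with fewer than $q$ positions misses a row and a column, so it can be extended to any line that it misses.
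\end{itemize}

Declare all null matrices equivalent. For two matrices which are not null, write $w\sim w'$ if there is a set $S$ of at most $6r$ lines, covering both, such that $w(\sigma)=w'(\sigma)$ for all matchings $\sigma$ filling $S$.

\begin{lemma}\label{congruence}
If this condition holds for one set of at most $6r$ lines covering $w$ and $w'$, it holds for all. The relation $\sim$ is a congruence, and the quotient $N'$ is a finite nil monoid.
\end{lemma}

\begin{proof}
Suppose that the condition holds for $S$. Let $S'$ be another such set, and let $\sigma$ fill $S'$. Discard the positions of $\sigma$ lying on no line of $S'$. Then use (b) to extend what remains to a matching filling $S$. The added positions lie on no line of $S'$, since those lines are occupied. Neither operation changes the value of $w$ or $w'$, and so $w(\sigma)=w'(\sigma)$.

By (a), any three matrices which are not null have a common cover by at most $6r$ lines. Transitivity follows.

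Let $w\sim w'$, and let $u$ be a matrix. If $u$ or $w$ is null, then $uw$ and $uw'$ are both null. Otherwise choose a common cover $S$ of $u,w,w'$ by at most $6r$ lines. It covers $uw$ and $uw'$, and these agree on all matchings filling $S$. It remains to see that if one of them is null, so is the other. Suppose $(uw)(\sigma)=0$. Discarding the positions off $S$ and extending by (b), we may assume that $\sigma$ fills $S$. Then $(uw')(\sigma)=0$.

The null matrices form the zero of $N'$, and the identity matrix of our monoid (all entries $1$) is not null. If $w$ has an entry different from $1$, then $w^{r+1}$ is null. Hence $N'$ is nil.
\end{proof}

Let $f_{ij}:N\to N'$ send $a$ to the matrix with $a$ in position $(i,j)$ and $1$ elsewhere. We have an equality of homomorphisms
\begin{equation}\label{cross}
g_{ij}:=\prod_{j'\neq j}f_{ij'}=\prod_{i'\neq i}f_{i'j}.
\end{equation}
Indeed, both sides send $0$ to a null matrix. For $a\neq0$, neither matrix is null, and both are covered by row $i$ and column $j$. On a matching filling these two lines, both take the value $1$ if it contains $(i,j)$, and the value $a$ otherwise.

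Multiplying (\ref{cross}) by $f_{ij}$ shows that the product along any row equals the product along any column. We obtain a single homomorphism
$$
\iota=\prod_jf_{ij}=\prod_if_{ij}:N\longrightarrow N'.
$$
It preserves $0$. It is injective, because for $a\neq0$ a row filled with $a$ is not null and has the value $a$ on every matching meeting that row.

\begin{proposition}\label{pigeon}
The map $\iota$ induces zero on $H_*(L_{\Q[N]})$.
\end{proposition}

\begin{proof}
Choose free simplicial monoids with trivial fibrations $F\to N$ and $F'\to N'$ \cite[II.4]{Q1}. Then $\Q[F]$ is a polynomial resolution of $\Q[N]$, so $H_*(L_{\Q[N]})=\pi_*\Omega_{\Q[F]}$, and likewise for $N'$. Every homomorphism $N\to N'$ lifts to $F\to F'$, uniquely up to a simplicial homotopy through homomorphisms.

Given two homomorphisms $\phi,\psi:F\to F'$, the rule $[b]\mapsto[\psi(b)]\,d[\phi(b)]$ is a derivation along the pointwise product $\phi\psi$. It therefore defines a simplicial linear map
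$$
D(\phi,\psi):\Omega_{\Q[F]}\to\Omega_{\Q[F']},\qquad
[a]\,d[b]\mapsto[\phi(a)\psi(a)\psi(b)]\,d[\phi(b)].
$$
Applying this formula degreewise to homotopies, we see that the induced map on $\pi_*$ depends only on the homomorphisms $f,g:N\to N'$ covered by $\phi,\psi$. Denote it by $D(f,g)$. A product of lifts is a lift of the product, so the Leibniz rule gives
$$
(f_1\cdots f_m)_*=\sum_{j}D\Big(f_j,\prod_{j'\neq j}f_{j'}\Big).
$$
By (\ref{cross}), we get $\iota_*=\sum_jD(f_{ij},g_{ij})$ for each of the $q+1$ rows, and $\iota_*=\sum_iD(f_{ij},g_{ij})$ for each of the $q$ columns. Summing over all positions in the two ways gives $(q+1)\iota_*=q\,\iota_*$.
\end{proof}

\begin{corollary}\label{envelope}
For every finite nil monoid $N$ and every $n\geq 1$, there is an embedding of $N$ in a finite nil monoid $\widetilde N$, preserving zero, such that $H_jZ(N)\to H_jZ(\widetilde N)$ vanishes for $1\leq j\leq n$.
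\end{corollary}

\begin{proof}
Iterate the construction, and let $N_\infty$ be the union of $N\subset N'\subset N''\subset\cdots$. Then $L_{\Q[N_\infty]}\simeq0$, so $H_jZ(N_\infty)=0$ for $j\geq1$ by (\ref{hodge}). Each $H_jZ(N)$ is finite-dimensional, and hence dies at a finite stage.
\end{proof}

\section{Cycles in the cyclic bar construction}

We wish to apply Corollary~\ref{envelope} to the multiplicative monoid of a saturated ring. Condition (S1) is available only for Frobenius algebras, so we must first show that these carry all cycles.

\head{Labellings.} Let $N$ be a monoid with zero and $M$ any monoid. A \emph{labelling} is a map $\ell:N\setminus\{0\}\to M$ such that $\ell(1)=1$, and $\ell(xy)=\ell(x)\ell(y)$ whenever $xy\neq0$. For $\tau\neq0$ it induces a simplicial map $\ell:Z_\tau(N)\to Z(M)$, since no partial product in a factorization of $\tau$ is zero.

\begin{proposition}\label{lift}
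Let $M$ be a monoid, $m\in M$, $n\geq1$, and $0\neq\omega\in H_nZ_m(M)$. There are a finite nil monoid $N$ with $\fr N$ Frobenius, an element $\tau\neq0$ with $\tau^2=0$, a labelling $\ell$ of $N$ by $M$, and a class $z\in H_nZ_\tau(N)$ such that $\ell_*z=\omega$.
\end{proposition}

\begin{proof}
The class $\omega$ comes from a finite simplicial complex $K$ mapping continuously to $|Z_m(M)|$. Restricting to the support of a cycle, we may assume that $K$ is pure of dimension $n$. By Kan's subdivision theorem \cite[III.4]{GJ}, the map is homotopic to a simplicial map defined on an iterated barycentric subdivision of $K$. This subdivision is the nerve $\mathcal NP$ of the face poset $P$ of a pure $n$-dimensional complex. So $\omega$ lies in the image of a simplicial map
$$
f:\mathcal NP\longrightarrow Z_m(M).
$$
Rank the elements of $P$ by dimension. Every chain of $P$ extends to a maximal chain, which has one element of each rank $0,\dots,n$.

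\medskip

\emph{The monoid.} Let $\Theta=\{e_0,\dots,e_n\}$ be the set of edges of the polygon with vertices $0,\dots,n$, where $e_j$ joins $j-1$ to $j$. For $S\subset\Theta$, let $\partial S$ be the set of vertices lying on exactly one edge of $S$. The elements of $N$ are a zero and the pairs $(S,c)$, where $S\subset\Theta$ and $c$ is a chain of $P$ whose set of ranks is $\partial S$. Define
$$
(S,c)(T,d)=(S\cup T,\ c\,\triangle\,d)
$$
if $S\cap T=\emptyset$ and $c\cup d$ is a chain, and let the product be zero otherwise. Here $\triangle$ is the symmetric difference. The set of ranks of $c\,\triangle\,d$ is $\partial S\,\triangle\,\partial T=\partial(S\cup T)$, as required.

To prove associativity, it suffices to show that $((S,c)(T,d))(U,h)$ is non-zero exactly when $S,T,U$ are pairwise disjoint and $c\cup d\cup h$ is a chain. In that case its value $(S\cup T\cup U,\,c\,\triangle\,d\,\triangle\,h)$ is symmetric in the three factors. The condition is clearly sufficient.

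Conversely, suppose that the product is non-zero. We must only check that each $x\in c\cap d$ is comparable with each $y\in h$. Let $i$ and $j$ be their ranks. Both edges at $i$ lie in $S\cup T$, whereas one edge at $j$ lies in $U$. Going from $i$ to $j$ through consecutive integers, we therefore meet a vertex $i'\in\partial(S\cup T)$, possibly equal to $j$. The element $x'\in c\,\triangle\,d$ of rank $i'$ is comparable with both $x$ and $y$, and its rank lies between theirs. Hence $x$ and $y$ are comparable.

The unit of $N$ is $(\emptyset,\emptyset)$, and every other element has square zero. Put $\tau=(\Theta,\emptyset)$. Each non-zero element $(S,c)$ has exactly one \emph{complement}, meaning an element whose product with it is $\tau$, namely $(\Theta\setminus S,c)$. So the coefficient of $\tau$ is a linear form which makes $\fr N$ Frobenius.

\medskip

\emph{The labelling.} Given $(S,c)$, choose a maximal chain containing $c$. Let $(m_0,\dots,m_n)$ be its image under $f$, and put
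$$
\ell(S,c)=\prod_{e_j\in S}m_j .
$$
If $c$ is empty, this is $1$ or $m$. Otherwise $\partial S$ cuts the polygon into arcs, and $S$ is a union of some of them. The products of the $m_j$ over these arcs are the coordinates of the simplex $f(c)$. Thus $\ell(S,c)$ does not depend on the maximal chain. If $(S,c)(T,d)\neq0$, we can use one maximal chain containing $c\cup d$ for both factors and for their product. Hence $\ell$ is a labelling.

\medskip

\emph{The cycle.} For $y<y'$ of ranks $i<j$, put $\langle y,y'\rangle=(\{e_{i+1},\dots,e_j\},\{y,y'\})$, and put $\langle y,y\rangle=1$. Then $\langle y,y'\rangle\langle y',y''\rangle=\langle y,y''\rangle$. Define $g:\mathcal NP\to Z_\tau(N)$ by
$$
g(y_0\leq\dots\leq y_p)=\big(x_0,\langle y_0,y_1\rangle,\dots,\langle y_{p-1},y_p\rangle\big),
$$
where $x_0$ is the complement of $\langle y_0,y_p\rangle$. The product formula and the uniqueness of complements show that $g$ is simplicial. By construction $\ell g$ and $f$ agree on maximal chains. These generate $\mathcal NP$, so $\ell g=f$. Take for $z$ the image under $g$ of a class which $f$ sends to $\omega$.
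\end{proof}

\begin{proposition}\label{mult}
Let $(A,\fa)$ be saturated, and regard $A$ as a monoid under multiplication. If $\epsilon\in\fa$ and $\epsilon^2=0$, then $[\epsilon]\cdot H_nZ(A)=0$ for all $n\geq1$.
\end{proposition}

\begin{proof}
It suffices to treat a non-zero class $\omega\in H_nZ_m(A)$. Choose $N,\tau,\ell,z$ as in Proposition~\ref{lift}. Apply (S1) to the inclusion $\Q[t]/(t^2)\to\fr N$ sending $t$ to $\tau$. We obtain a homomorphism of monoids $\beta:N\to A$ with
$$
\beta(0)=0,\qquad\beta(\tau)=\epsilon,\qquad\beta(x)\in\fa\quad\hbox{for }x\neq1.
$$
Put $\alpha(x)=\ell(x)\beta(x)$ for $x\neq0$, and $\alpha(0)=0$. This is also a homomorphism. Indeed $\ell$ is multiplicative when $xy\neq0$, and $\beta(x)\beta(y)=0$ when $xy=0$.

Both $\alpha$ and $\beta$ define maps from the Frobenius algebra $\fr N$ to $A$, sending the maximal ideal into $\fa$. By (S1), both extend to the monoid $\widetilde N$ of Corollary~\ref{envelope}. Hence $\alpha_*$ and $\beta_*$ vanish on $H_jZ_\tau(N)$ for $1\leq j\leq n$.

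As a map from $Z_\tau(N)$ to the simplicial monoid $Z(A)$, $\alpha$ is the product of $\ell$ and $\beta$. The space $Z_\tau(N)$ has the single vertex $\tau$. So the diagonal of $z$ is $z\otimes[\tau]+\sum z'\otimes z''$, where each $z''$ has degree between $1$ and $n$. It follows that
$$
0=\alpha_*z=\ell_*z\cdot\beta_*[\tau]+\sum\ell_*z'\cdot\beta_*z''=[\epsilon]\cdot\omega .
$$
\end{proof}

\section{The embedding theorem}

Fix a saturated pair $(A,\fa)$. Call an $A$-module \emph{negligible} if it is killed by $\fa$. Since $\fa=\fa^2$, negligible modules are closed under submodules, quotients and extensions. By Lemma~\ref{basic}(i), a module is negligible as soon as it is killed by the elements of $\fa$ of square zero.

\head{Forgetting the addition.} Let $R=\fr A$ be the algebra of the multiplicative monoid of $A$. It maps onto $A$ by $[a]\mapsto a$. An $A$-module $W$ is a set pointed by $0$ on which this monoid acts, so $\fr W$ is an $R$-module. The same holds for smash products of modules, with the diagonal action.

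\begin{lemma}\label{smash}
For $A$-modules $W$ and $W'$, all the modules $\Tor^R_i(A,\fr{W\wedge W'})$ are negligible.
\end{lemma}

\begin{proof}
Let $\epsilon\in\fa$ have square zero, and choose $u,v,u',v'$ as in Lemma~\ref{basic}(ii). The formula $\phi[w\wedge w']=[vw\wedge v'w']$ defines an $R$-linear endomorphism of $\fr{W\wedge W'}$. For $e=[u+u']-[u]-[u']\in R$ we compute
$$
e\,\phi[w\wedge w']=[\epsilon w\wedge\epsilon w']-[\epsilon w\wedge0]-[0\wedge\epsilon w']=[\epsilon]\cdot[w\wedge w'].
$$
So multiplication by $[\epsilon]$ factors through multiplication by $e$. The image of $e$ in $A$ is zero, and hence $e$ acts as zero on $\Tor^R_i(A,-)$.
\end{proof}

\begin{proposition}\label{add}
The module $\Tor_i^R(A,A)$ is negligible for every $i\geq1$.
\end{proposition}

\begin{proof}
The actions of $A$ through the two variables agree, since $R\to A$ is onto.

For a finite pointed set $X$, let $A\langle X\rangle=A\otimes\fr X$. The union of the coordinate axes in this free module is $X\wedge A$. We get a natural injection of $R$-modules
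$$
\fr X\otimes R=\fr{X\wedge A}\longrightarrow\fr{A\langle X\rangle}.
$$
The quotient of $\fr{W\times W'}$ by $\fr W\oplus\fr{W'}$ is $\fr{W\wedge W'}$. By induction on $|X|$, the cokernel of our injection has a finite filtration with quotients of this form. Its Tor groups against $A$ are therefore negligible, by Lemma~\ref{smash}.

Apply this degreewise to the simplicial sphere $S^d=\Delta^d/\partial\Delta^d$ with $d>i$, and put $K=A\langle S^d\rangle$. The spectral sequence of a simplicial module shows that
$$
A\ot_R(\fr{S^d}\otimes R)\longrightarrow A\ot_R\fr K
$$
has negligible kernel and cokernel on homology. The source has homology only in degree $d$. Hence $H_{d+i}(A\ot_R\fr K)$ is negligible.

Now $K$ is an Eilenberg--Mac Lane space $K(A,d)$, and $A$ is a $\Q$-vector space. So the rational Hurewicz map of $K$ is an isomorphism in positive degrees below $2d$. The $R$-linear surjection $\fr K\to K$, $[x]\mapsto x$, is left inverse to the map which induces it. Its kernel therefore has no homotopy in degrees below $2d$. As $d+i<2d$, we conclude that
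$$
H_{d+i}(A\ot_R\fr K)\cong H_{d+i}(A\ot_RK)=\Tor_i^R(A,A).
$$
\end{proof}

\begin{proposition}\label{negligible}
The modules $HH_n(A)$ for $n\geq1$, and $H_n(L_A)$ for $n\geq0$, are negligible.
\end{proposition}

\begin{proof}
Consider the spectral sequence
$$
\Tor_p^R(A,HH_q(R))\Longrightarrow H_{p+q}(A\ot_RHH(R)).
$$
The row $q=0$ consists of $A$ in degree zero. The other rows are negligible by Proposition~\ref{mult}. So $H_n(A\ot_RHH(R))$ is negligible for $n\geq1$.

By (\ref{change}), the fibre of $A\ot_RHH(R)\to HH(A)$ is $A\ot_{A\otimes A}Y$, where $Y$ is the fibre of $A\ot_RA\to A$. The homology of $Y$ consists of the groups $\Tor_i^R(A,A)$ with $i\geq1$. They are killed by $\fa\otimes1$, by Proposition~\ref{add}. The homology of $A\ot_{A\otimes A}Y$ is thus negligible, and the long exact sequence gives the first claim. The second follows from (\ref{hodge}).
\end{proof}

\begin{theorem}\label{main}
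Let $I$ be a nil ideal in a commutative $\Q$-algebra $B$. There are a pure extension $B\to A$ and a nil ideal $\fa\supset I$ of $A$, functorial in $(B,I)$, such that $A/\fa=B/I$ and:
\begin{itemize}
\item[(i)] $\fa=\fa^2$ and $B/I\ot_A B/I\simeq B/I$;
\item[(ii)] $L_{A/\Q}\to L_{(B/I)/\Q}$ is a quasi-isomorphism;
\item[(iii)] $HH_n(A)\to HH_n(B/I)$ is an isomorphism for all $n\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(A,\fa)$ be the saturated thickening of Proposition~\ref{saturate}, and put $\bar A=A/\fa=B/I$. By Lemma~\ref{basic}(iii), the map $Y\to\bar A\ot_AY$ is a quasi-isomorphism for every complex $Y$ in non-negative degrees with negligible homology. The case $Y=\bar A$ gives (i).

By (i) and base change, $L_{\bar A/A}\simeq L_{\bar A/\bar A}\simeq0$. So $\bar A\ot_AL_A\simeq L_{\bar A}$ by transitivity. Proposition~\ref{negligible} allows us to take $Y=L_A$, which gives (ii).

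By (i) and (\ref{change}), we have $\bar A\ot_AHH(A)\simeq HH(\bar A)$. The fibre of $HH(A)\to HH(\bar A)$ is thus $\fa\ot_AHH(A)$. The truncation $\tau_{\geq1}HH(A)$ has negligible homology, so it contributes nothing to this tensor product. The fibre is therefore $\fa\ot_AA=\fa$, concentrated in degree zero. It injects into $HH_0(A)=A$, and (iii) follows.
\end{proof}

The ring $A$ cannot be Noetherian if $I\neq0$, since $\fa$ is a non-zero idempotent nil ideal. The hypothesis that $I$ is nil cannot be dropped, as the next corollary shows for $B=\Q[x]$ and $I=(x)$.

\section{Subalgebras of absolutely acyclic algebras}

\noindent{\bf Over the rationals.} Here there is only the obvious obstruction.

\begin{corollary}\label{integral}
For a commutative $\Q$-algebra $B$, the following are equivalent.
\begin{itemize}
\item[(1)] $B$ is integral over $\Q$.
\item[(2)] $B$ is a pure subring of an absolutely acyclic $\Q$-algebra.
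\item[(3)] $B$ is a subring of a $\Q$-algebra $A$ with $\Omega_{A/\Q}=0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $B$ is integral, its reduction is a union of finite products of number fields, and so has zero cotangent complex. Theorem~\ref{main}, applied to the nilradical, gives (2). Clearly (2) implies (3).

Suppose that $x\in A$ is not integral over $\Q$. Then $A\otimes_{\Q[x]}\Q(x)\neq0$, so $A$ maps to a field in which $x$ is transcendental. There $dx\neq0$. Hence (3) implies (1).
\end{proof}

\head{Over larger fields.} A $k$-algebra is \emph{defined over $\Qb$} if it is isomorphic to $k\otimes_{\Qb}B_0$ for some $\Qb$-algebra $B_0$. The last part of the following proof is a descent argument by derivations, in the spirit of \cite{Bu}.

\begin{theorem}\label{belyi}
Let $k$ be an algebraically closed field of characteristic zero and $B$ a finite-dimensional commutative $k$-algebra. The following are equivalent.
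\begin{itemize}
\item[(1)] $B$ is defined over $\Qb$.
\item[(2)] $B$ is a pure subalgebra of an absolutely acyclic $k$-algebra.
\item[(3)] $B$ is a pure subalgebra of a formally smooth $k$-algebra.
\end{itemize}
If $B$ is Gorenstein, the word ``pure'' can be omitted.
\end{theorem}

\begin{proof}
Let $B=k\otimes_{\Qb}B_0$. Corollary~\ref{integral} gives a pure map $B_0\to A_0$ with $L_{A_0}\simeq0$. Since $L_{\Qb}\simeq0$, we also have $L_{A_0/\Qb}\simeq0$. Base change to $k$ proves (2). Condition (2) implies (3). The final assertion holds because a Gorenstein $B$ is self-injective.

Assume (3), with $B\subset A$. Purity says that $B^\vee\to B^\vee\otimes_BA$ is injective, where $B^\vee$ is the $k$-linear dual. Dualizing, we find a $B$-linear map $\rho:A\to B$ with $\rho(1)=1$.

Let $\partial$ be a derivation of $k$. Make $A[\eta]/(\eta^2)$ a $k$-algebra through $\lambda\mapsto\lambda+\partial(\lambda)\eta$. By formal smoothness its projection to $A$ has a section. In other words, $\partial$ extends to a derivation $\tilde\partial$ of $A$. Then $\delta=\rho\tilde\partial|_B$ is a derivation of $B$ extending $\partial$.

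Let $d=\dim_kB$. Let $V$ be the affine space over $\Qb$ of bilinear products on a $d$-dimensional vector space. The group $G=GL_d$, with Lie algebra $\mathfrak g$, acts on it. A basis of $B$ gives structure constants $b\in V(k)$. Applying $\delta$ to the multiplication table shows that $\partial b$ is an infinitesimal change of basis, that is, $\partial b\in\mathfrak g_k\cdot b$.

Let $Y\subset V$ be the smallest closed $\Qb$-subvariety containing $b$. It is irreducible, with function field $\Qb(b)\subset k$. Every derivation $\Qb(b)\to k$ extends to $k$. So the tangent space $T_bY_k$ consists of the vectors $\partial b$, and is contained in $\mathfrak g_k\cdot b$.

Let $W$ be the closure of $G\cdot Y$, an irreducible $\Qb$-variety. By generic smoothness, its dimension is the generic rank of the differential of $G\times Y\to V$. By equivariance this rank is attained on $G\times Y^\circ$, for a dense smooth open subset $Y^\circ$ defined over $\Qb$. This subset contains $b$. At $(1,b)$ the image of the differential is $\mathfrak g_k\cdot b+T_bY_k=\mathfrak g_k\cdot b$. Hence the orbit of $b$ has the same dimension as $W_k$, and is open in it. As $W(\Qb)$ is dense in $W_k$, the orbit contains a $\Qb$-point. This proves (1).
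\end{proof}

\head{Example.} For $\lambda^3\neq1$, the algebra $B_\lambda$ of the introduction is the Jacobian ring of the smooth cubic $x^3+y^3+z^3-3\lambda xyz$. It is a complete intersection, and so is Gorenstein. By the theorem of Mather and Yau \cite{MY}, it determines the singularity of the affine cone. It therefore determines the $j$-invariant of the cubic, a non-constant rational function of $\lambda$. If $B_\lambda$ is defined over $\Qb$, then $B_{\sigma(\lambda)}\cong B_\lambda$ for all automorphisms $\sigma$ of $\mathbb C$ over $\Qb$. So $\lambda$ has finitely many conjugates, and is algebraic. The converse is clear. Thus $B_\lambda$ embeds in an absolutely acyclic $\mathbb C$-algebra if and only if $\lambda\in\Qb$.

\head{The size of the obstruction.} Let $B$ be any finite-dimensional local $k$-algebra, and apply Theorem~\ref{main} to its maximal ideal. Then $L_A\simeq\Omega_{k/\Q}$, and transitivity gives
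$$
L_{A/k}\simeq(\fa\otimes_k\Omega_{k/\Q})[1].
$$
So everything except $H_1$ can be killed for every $B$, and what remains comes from the differentials of the ground field.

\section{Applications to algebras of matrices}

\noindent{\bf Relative groups.} The relative groups of a pair $(A,\fa)$ are the homotopy groups of the fibre of the map induced by $A\to A/\fa$. For a general nil pair they are hard to compute. After a thickening they depend only on the additive group of the ideal.

\begin{corollary}\label{ktheory}
Every nil pair $(B,I)$ has a functorial thickening $(A,\fa)$ such that, for all $i\geq0$:
\begin{itemize}
\item[(1)] $HH_0(A,\fa)=\fa$ and $HH_{i+1}(A,\fa)=0$;
\item[(2)] $HC_{2i}(A,\fa)\cong\fa$ and $HC_{2i+1}(A,\fa)=0$;
\item[(3)] $K_{2i+1}(A,\fa)\otimes\Q\cong\fa$ and $K_{2i+2}(A,\fa)\otimes\Q=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (1) was established in the proof of Theorem~\ref{main}. Connes' exact sequence \cite[\S2.2]{Lo} then gives $HC_0(A,\fa)=\fa$ and $HC_1(A,\fa)=0$. It also shows that $S:HC_n(A,\fa)\to HC_{n-2}(A,\fa)$ is an isomorphism for $n\geq2$. This proves (2).

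For a nilpotent ideal $J$ in a $\Q$-algebra, Goodwillie's theorem \cite{Go} provides a natural isomorphism $K_n(A,J)\otimes\Q\cong HC_{n-1}(A,J)$. The ideal $\fa$ is the filtered union of its finitely generated subideals, which are nilpotent. Both sides commute with this colimit, so (3) follows from (2).
\end{proof}

\head{The plus-construction of $gl(A)$.} Over $\Q$, the homotopy of $gl(A)^+$ is $HH_*(A)$ in Leibniz algebras and $HC_*(A)$ in Lie algebras \cite{Li,CRS}. In the Leibniz case, the map $gl(A)^+\to gl(B/I)^+$ is therefore an isomorphism on all homotopy groups of positive degree. In the Lie case, its fibre has one copy of $\fa$ in each even degree and nothing in odd degrees.

In particular, every finite-dimensional commutative $\Q$-algebra is a pure subring of a ring $A$ whose additive $K$-theory is given by the same formulas as that of a number field. In Leibniz algebras, $gl(A)^+$ has homotopy $A$ in degree zero and nothing else. In Lie algebras, it has homotopy $A$ in every even degree and zero in odd degrees.

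\end{document}
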